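\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\providecommand*{\C}{}
\renewcommand*{\C}{\mathrel{\mathsf{C}}}
\newcommand*{\D}{\mathrel{\mathsf{D}}}
\newcommand*{\TT}{\mathcal{T}}
\newcommand*{\GG}{\mathcal{G}}
\newcommand*{\dom}{\mathbf{d}}
\newcommand*{\ran}{\mathbf{r}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Hausdorff Tight Groupoids via Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bice and Starling that the tight groupoid of a pseudobasic inverse semigroup is locally compact, Hausdorff and \'etale, together with the accompanying duality. The tight subsets turn out to be a continuous image of a closed subset of a Cantor cube, and the \'etale structure comes from a single lemma on translations.
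\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

The tight groupoids of Exel \cite{Exel} are always ample. Bice and Starling \cite{BS} lifted this restriction by giving the inverse semigroup a second relation $\prec$, to be thought of as compact containment. Their main theorem \cite[Theorem 3.23]{BS} says that the non-empty tight subsets of such a `pseudobasic' inverse semigroup form a locally compact Hausdorff \'etale groupoid with a canonical \'etale pseudobasis. Conversely, a Hausdorff groupoid can be rebuilt from any \'etale pseudobasis \cite[Proposition 3.26]{BS}.

The hypotheses are elementary, but the proof in \cite{BS} has two hard parts. Local compactness is obtained from a transfinite selection principle, an extension theorem for tight subsets and Alexander's subbasis theorem \cite[Lemma 1.17, Theorems 2.11 and 2.26]{BS}. The \'etale property is first established for a coarser topology and then transferred through the theory of stably locally compact spaces and their patch topologies \cite[Propositions 2.37, 3.18 and 3.19]{BS}.

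We prove the same results, under the same hypotheses, with none of these tools. No result of \cite{BS} is assumed. We need only Zorn's lemma, compactness of $\{0,1\}^P$, and the first facts about Hausdorff spaces, groupoids and inverse semigroups.

\subsection*{Outline}

Tightness of a subset of $P$ is the conjunction of two conditions. One is roundness, which says that each member has a $\prec$-predecessor in the set. The other we call primeness. The selection principle in \cite{BS} serves to keep sets round while they are being constructed. Our main observation is that roundness can be left until the end, because
\[A\text{ is prime}\qquad\Rightarrow\qquad A^\prec=\{q:\exists p\in A\ (p\prec q)\}\text{ is tight}.\]
Prime subsets are easy to find and form a closed subset of $\{0,1\}^P$, as we see in \S\ref{Preliminaries}.

In \S\ref{Pseudobases} we describe convergence of tight subsets directly in terms of $\prec$ (Lemma \ref{Convergence}). This makes it plain that the rounding map $A\mapsto A^\prec$ is continuous, and local compactness follows (Theorem \ref{Spectrum}).

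In \S\ref{InverseSemigroups} the same description shows that translation by a fixed element of the semigroup is continuous (Lemma \ref{Translation}). Locally, both the groupoid product and the inverse of the range map are translations. This gives the main result, Theorem \ref{Main}. Its converse is Theorem \ref{GroupoidRecovery}.

\subsection*{Background}

Pseudobases, the tight spectrum in this generality and the theorems about them are due to Bice and Starling. Their sequel \cite{BS2} treats locally Hausdorff groupoids and builds on the results of \cite{BS}, including the extension theorem. Bice and Kubi\'s \cite{BK} place the topological half of the theory within a broader duality for stably locally compact spaces, based on a calculus of entailment relations. De Castro \cite{Castro} studies Exel's ample groupoid through coverages. We know of no earlier proof of the general groupoid theorem other than the original one.

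The two devices we use have classical precedents. In de Vries duality \cite{DeVries} one obtains ends by rounding ultrafilters. The same idea underlies Johnstone's theorem that stably compact spaces are retracts of spectral spaces (see \cite{Johnstone} and \cite[\S3.2]{vanGool}). Our prime subsets are the models of an entailment relation, in the spirit of \cite{CC}, and Exel \cite{Exel} already obtains compactness from a Cantor cube. The convergence criterion resembles the one for Fell's topology \cite{Fell}. In that setting Timmermann \cite[Proposition 2.6]{Timmermann} also proves a groupoid \'etale by exhibiting local inverses of its source map. What we add is that these devices work directly on $(P,\prec)$, with no lattice operations, and replace both hard parts of \cite{BS}.

Several shorter computations are adapted from \cite{BS}. These are the basic facts on covers, Lemma \ref{Dictionary}, the density argument in Theorem \ref{Spectrum}, Proposition \ref{Coset}, the tightness half of Lemma \ref{Translation} and the last step of Theorem \ref{GroupoidRecovery}. The product of cosets comes from \cite{LMS}.

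\section{Preliminaries}\label{Preliminaries}

\begin{center}
\textbf{In this section $\prec$ is a transitive relation on a set $P$\\ such that every $p\in P$ has some $q\prec p$.}
\end{center}

The letters $F$, $G$ and $H$ always denote \emph{finite} sets, and we identify $p$ with $\{p\}$. For $Q\subseteq P$, put
\[Q^\prec=\{p:\exists q\in Q\ (q\prec p)\},\qquad Q^\succ=\{p:\exists q\in Q\ (p\prec q)\},\qquad\widehat{Q}=\bigcap_{q\in Q}q^\succ,\]
where $\widehat{\emptyset}=P$. We write $Q\prec R$ for $Q\subseteq R^\succ$. A set $Q$ is \emph{round} if $Q\subseteq Q^\prec$, so $P$ is round by assumption. It is \emph{centred} if $\widehat{F}\neq\emptyset$ for all $F\subseteq Q$. We say that $p$ \emph{overlaps} $q$ if $p^\succ\cap q^\succ\neq\emptyset$.

\subsection{Cover Relations}

\begin{dfn}
The \emph{dense} and \emph{compact cover relations} on subsets of $P$ are
\begin{align*}
Q\D R\qquad&\Leftrightarrow\qquad\text{every $x\in Q^\succ$ overlaps some $r\in R$},\\
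Q\C R\qquad&\Leftrightarrow\qquad Q\D F\prec R\text{ for some finite }F.
\end{align*}
\end{dfn}

Both relations survive shrinking the left side, enlarging the right side, and taking finite unions on both sides. If $Q\C R$ then $Q\C H$ for some finite $H\subseteq R$. Since $\prec$ is transitive, so is $\D$, and hence $Q\D Q'\C R$ implies $Q\C R$.

An element overlaps anything that one of its predecessors overlaps. As predecessors always exist and $\widehat{F}^\succ\subseteq\widehat{F}$, we have
\begin{equation}\label{Overlap}
\widehat{F}\D R\qquad\Leftrightarrow\qquad\text{every $x\in\widehat{F}$ overlaps some $r\in R$}.
\end{equation}
In particular, $p$ and $\widehat{p}=p^\succ$ are interchangeable on the left of $\D$ and $\C$. Also $p\D p$, so $p\prec q$ implies $p\C q$.

\subsection{Prime Subsets}

\begin{dfn}
A subset $A\subseteq P$ is \emph{prime} if, for all finite $F$ and all $Q\subseteq P$,
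\[\tag{Prime}F\subseteq A\quad\text{and}\quad\widehat{F}\C Q\qquad\Rightarrow\qquad Q\cap A\neq\emptyset.\]
\end{dfn}

A prime set $A$ satisfies $A^\prec\subseteq A$, because $p\prec q$ implies $\widehat{p}\C q$. It is centred, because $\emptyset\C\emptyset$.

\begin{prp}\label{Primes}
The prime subsets form a closed subspace of $\{0,1\}^P$, and every $p\in P$ belongs to some prime subset.
\end{prp}

\begin{proof}
A set $A$ fails to be prime exactly when there are finite sets with
\[F\subseteq A\qquad\text{and}\qquad\widehat{F}\D G\prec H\subseteq P\setminus A.\]
This is an open condition on $A$.

By Zorn's lemma, $p$ belongs to a maximal centred set $A$. Suppose we had $F$, $G$ and $H$ as above. For $h\in H$, the set $A\cup\{h\}$ is not centred, so after enlarging $F$ within $A$ we have $\widehat{F}\cap H^\succ=\emptyset$. But there is some $x\in\widehat{F}$, which overlaps some $g\in G$ by \eqref{Overlap}. A common predecessor of $x$ and $g$ lies in $\widehat{F}\cap H^\succ$, a contradiction. So $A$ is prime.
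\end{proof}

\subsection{Representations}

In a Hausdorff space $X$, write $M\Subset N$ if some compact set lies between $M$ and $N$. Equivalently, $\overline{M}$ is a compact subset of $N$. Given subsets $(N_p)_{p\in P}$ of $X$, put
\[N_F=\bigcap_{f\in F}N_f\qquad\text{and}\qquad N[Q]=\bigcup_{q\in Q}N_q,\]
where $N_\emptyset=X$. The following notion lets one lemma serve both directions of the duality.

\begin{dfn}
A \emph{representation} of $P$ in a Hausdorff space $X$ is a family $(N_p)_{p\in P}$ of non-empty open sets such that, for all $p,q\in P$ and finite $F\subseteq P$,
\begin{gather}
\label{R1}\tag{R1}p\prec q\quad\Rightarrow\quad N_p\Subset N_q,\\
\label{R2}\tag{R2}N_q=N[q^\succ],\\
\label{R3}\tag{R3}\text{each non-empty open $W\subseteq N_F$ contains $N_p$ for some $p\in\widehat{F}$}.
\end{gather}
\end{dfn}

\begin{lem}\label{Dictionary}
In any representation,
\begin{align*}
Q\D R\qquad&\Leftrightarrow\qquad N[Q]\subseteq\overline{N[R]},\\
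Q\C R\qquad&\Leftrightarrow\qquad N[Q]\Subset N[R].
\end{align*}
When $Q=\widehat{F}$, we may replace $N[Q]$ by $N_F$.
\end{lem}

\begin{proof}
By \eqref{R1} and \eqref{R3}, $p$ overlaps $r$ iff $N_p\cap N_r\neq\emptyset$. So $Q\D R$ fails iff $N_p\cap N[R]=\emptyset$ for some $p\prec Q$. By \eqref{R1} and \eqref{R3} again, this happens iff $N_q\setminus\overline{N[R]}\neq\emptyset$ for some $q\in Q$.

If $Q\D F\prec R$ then $N[Q]\subseteq\bigcup_{f\in F}\overline{N_f}\subseteq N[R]$, and the middle set is compact. Conversely, a compact set between $N[Q]$ and $N[R]=N[R^\succ]$ lies in $N[F]$ for some finite $F\prec R$, and then $Q\D F$. The last statement holds because $N[\widehat{F}]$ is a dense subset of $N_F$, by \eqref{R3}.
\end{proof}

\section{Pseudobases}\label{Pseudobases}

\begin{dfn}
An \emph{abstract pseudobasis} is a set $P$ with a transitive relation $\prec$ for which $P$ is round and
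\begin{equation}\label{Shrinking}\tag{Shrinking}
p\prec q\qquad\Rightarrow\qquad p\C q^\succ.
\end{equation}
\end{dfn}

\begin{center}
\textbf{Up to and including Corollary \ref{Concrete}, $P$ is an abstract pseudobasis.}
\end{center}

If $Q\D F\prec R$ then \eqref{Shrinking} gives $F\C R^\succ$, and so $Q\C R^\succ$. Thus
\begin{equation}\label{Interpolate}
Q\C R\qquad\Rightarrow\qquad Q\C H\prec R\text{ for some finite }H.
\end{equation}

\subsection{Tight Subsets}

\begin{dfn}
A subset of $P$ is \emph{tight} if it is both round and prime.
\end{dfn}

This is \cite[Definition 2.4]{BS}, since $T$ is prime iff no finite $F\subseteq T$ satisfies $\widehat{F}\C P\setminus T$. Every tight $T$ satisfies $T^\prec=T$.

\begin{lem}[Rounding]\label{Rounding}
If $A$ is prime then $A^\prec$ is tight.
\end{lem}

\begin{proof}
Suppose $F\subseteq A$ and $\widehat{F}\C Q$. By \eqref{Interpolate}, $\widehat{F}\C H\prec Q$ for some $H$. Then $A$ meets $H$, so $A^\prec$ meets $Q$. As $A^\prec\subseteq A$, this shows that $A^\prec$ is prime. If $A\ni p\prec q$, the same argument applied to $\widehat{p}\C q^\succ$ shows that $A^\prec$ meets $q^\succ$. So $A^\prec$ is round.
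\end{proof}

\subsection{The Tight Spectrum}

\begin{dfn}
The \emph{tight spectrum} $\TT(P)$ consists of the non-empty tight subsets of $P$. Its basic open sets are
\[O_F^G=\{T\in\TT(P):F\subseteq T\text{ and }G\C P\setminus T\},\]
for finite $F,G\subseteq P$. We abbreviate $O_F^\emptyset$ to $O_F$.
\end{dfn}

These do form a basis, as $O_F^G\cap O_{F'}^{G'}=O_{F\cup F'}^{G\cup G'}$. The same formula topologises the set $\TT_0(P)$ of all tight subsets, which may include $\emptyset$. Then $\TT(P)=\bigcup_{p\in P}O_p$ is an open subspace of $\TT_0(P)$.

\begin{lem}\label{Convergence}
A net $(T_i)$ converges to $T$ in $\TT_0(P)$ iff, for all $p,q\in P$,
\begin{align}
\label{In}\tag{In}q\in T\qquad&\Rightarrow\qquad q\in T_i\text{ eventually},\\
\label{Out}\tag{Out}p\prec q\notin T\qquad&\Rightarrow\qquad p\notin T_i\text{ eventually}.
\end{align}
\end{lem}

\begin{proof}
Suppose $T_i\to T$. Then \eqref{In} holds because $O_q$ is open. If $p\prec q\notin T$ then $p\C P\setminus T$. So eventually $p\C P\setminus T_i$, which forces $p\notin T_i$ as $T_i$ is prime.

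Conversely, suppose $F\subseteq T$ and $G\C P\setminus T$. By \eqref{Interpolate}, $G\C H\prec P\setminus T$ for some $H$. By \eqref{In} and \eqref{Out}, eventually $F\subseteq T_i$ and $G\C H\subseteq P\setminus T_i$.
\end{proof}

\begin{thm}\label{Spectrum}
The space $\TT(P)$ is locally compact Hausdorff, and $(O_p)_{p\in P}$ is a representation of $P$.
\end{thm}

\begin{proof}
If $T$ and $U$ are tight and $q\in T\setminus U$, take $p\in T$ with $p\prec q$. The terms of a net converging to both $T$ and $U$ would eventually contain $p$ and eventually omit it. So $\TT_0(P)$ is Hausdorff.

By Lemma \ref{Rounding}, $A\mapsto A^\prec$ maps the prime subsets to $\TT_0(P)$. It is onto because it fixes tight sets. To see that it is continuous, let $A_i\to A$ be a convergent net of prime sets in $\{0,1\}^P$.
\begin{itemize}
\item[\eqref{In}] If $A\ni p\prec q$ then eventually $p\in A_i$, and so $q\in A_i^\prec$.
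\item[\eqref{Out}] If $p\prec q\notin A^\prec$ then $p\notin A$, so eventually $p\notin A_i\supseteq A_i^\prec$.
\end{itemize}
Hence $\TT_0(P)$ is compact, by Proposition \ref{Primes}, and its open subspace $\TT(P)$ is locally compact.

Each $O_q$ is non-empty, as it contains $A^\prec$ for any prime $A$ containing a predecessor of $q$. It remains to check the three axioms.
\begin{itemize}
\item[\eqref{R1}] If $p\prec q$ then the closure of $O_p$ in $\TT_0(P)$ is compact, and it lies in $O_q$ by \eqref{Out}.
\item[\eqref{R2}] This says that $T=T^\prec$ for all $T\in\TT(P)$.
\item[\eqref{R3}] Take $T\in O_{F'}^G\subseteq W$ with $F\subseteq F'$, and take $H$ with $G\C H\prec P\setminus T$. As $T$ is prime, $\widehat{F'}\D H$ fails, so some $p\in\widehat{F'}\subseteq\widehat{F}$ overlaps no element of $H$. Every $U\in O_p$ contains $F'$ and, being centred, is disjoint from $H$. Thus $O_p\subseteq O_{F'}^G\subseteq W$.\qedhere
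\end{itemize}
\end{proof}

\begin{rmk}
Lemma \ref{Dictionary} now yields \cite[Theorem 2.26]{BS}, namely
\[\widehat{F}\C Q\qquad\Leftrightarrow\qquad O_F\Subset\bigcup_{q\in Q}O_q.\]
In particular, $O_p\Subset O_q$ iff $p\C q$. So $\Subset$ recovers $\prec$ exactly when $\prec$ agrees with $\C$ on singletons, the case called \emph{separative} in \cite{BS}.
\end{rmk}

\subsection{Concrete Pseudobases}

\begin{dfn}
A family $\mathcal{B}$ of open subsets of a space $X$ is a \emph{pseudobasis} if
\begin{align}
\label{Cover}\tag{Cover}&X=\textstyle\bigcup\mathcal{B},\\
\label{Separating}\tag{Separating}&x\mapsto\{N\in\mathcal{B}:x\in N\}\text{ is injective on }X,\\
\label{PointRound}\tag{Point-Round}&x\in N\in\mathcal{B}\ \Rightarrow\ \exists M\in\mathcal{B}\ (x\in M\Subset N),\\
\label{Dense}\tag{Dense}&W\neq\emptyset\text{ is open}\ \Rightarrow\ \exists M\in\mathcal{B}\ (\emptyset\neq M\subseteq W).
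\end{align}
\end{dfn}

\begin{cor}\label{Concrete}
Both $(O_p)_{p\in P}$ and $(O_p)_{p\prec P}$ are pseudobases of $\TT(P)$.
\end{cor}

\begin{proof}
For the first family, \eqref{Cover} and \eqref{Separating} hold because the points of $\TT(P)$ are non-empty subsets of $P$. We get \eqref{PointRound} from \eqref{R1} and \eqref{R2}, and \eqref{Dense} from \eqref{R3} with $F=\emptyset$. All four pass to the second family by \eqref{R2}.
\end{proof}

\begin{thm}\label{SpaceRecovery}
Let $P\not\ni\emptyset$ be a pseudobasis of a Hausdorff space $X$. Then $(P,\Subset)$ is an abstract pseudobasis, and $\phi(x)=\{p\in P:x\in p\}$ defines a homeomorphism $\phi:X\to\TT(P)$.
\end{thm}

\begin{proof}
The relation $\Subset$ is transitive. By \eqref{PointRound}, $P$ is round and the sets $N_p=p$ satisfy \eqref{R2}, while \eqref{R1} is trivial. For \eqref{R3}, use \eqref{Dense} to find $q\in P$ inside $W$ and take any $p\Subset q$ in $P$. So Lemma \ref{Dictionary} applies. Together with \eqref{R2} it gives \eqref{Shrinking}. It also shows that $\widehat{F}\C Q$ implies $\bigcap F\subseteq\bigcup Q$, so each $\phi(x)$ is prime. By the first three pseudobasis axioms, $\phi$ is therefore an injection into $\TT(P)$. It is continuous by Lemma \ref{Convergence}, since each $q$ is open and $p\Subset q\not\ni x$ implies $x\notin\overline{p}$.

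The image of $\phi$ meets every $O_p$, so it is dense by Corollary \ref{Concrete}. Thus $\phi[p]=O_p\cap\phi[X]$ is dense in $O_p$. Now let $p\prec P$. Then $\overline{p}$ is compact, so $\phi$ maps it homeomorphically onto a closed set, which must contain $O_p$. Hence $\phi$ restricts to a homeomorphism from $p$ onto $O_p$. These open sets cover $X$ and $\TT(P)$ respectively, so the injection $\phi$ is onto and is a homeomorphism.
\end{proof}

\section{Inverse Semigroups}\label{InverseSemigroups}

We use the following standard facts about an inverse semigroup $S$ (see \cite[\S1.4]{Lawson}). In the natural partial order, $s\leq t$ iff $s=et$ for some idempotent $e$, or equivalently $s=te$ for some idempotent $e$. This order respects products and inverses, and
\[s\leq t\qquad\Rightarrow\qquad s^{-1}t=t^{-1}s=s^{-1}s\quad\text{and}\quad st^{-1}=ts^{-1}=ss^{-1}.\]
Note also that $x\leq ys$ implies $xs^{-1}s=x$, since $x=eys$ for some $e$.

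For $A,B\subseteq S$, let $A^\leq$ be the upward closure of $A$ and put
\[A\cdot B=(AB)^\leq,\qquad\dom(A)=A^{-1}\cdot A,\qquad\ran(A)=A\cdot A^{-1}.\]
This product is associative, both bracketings of $A\cdot B\cdot C$ being $(ABC)^\leq$, and it satisfies $(A\cdot B)^{-1}=B^{-1}\cdot A^{-1}$.

\begin{dfn}
A \emph{pseudobasic inverse semigroup} is an inverse semigroup $S$ with a zero and a transitive relation ${\prec}\subseteq{\leq}$ such that $P=S\setminus\{0\}$ is an abstract pseudobasis and
\begin{align}
\label{Auxiliary}\tag{Left Auxiliary}p\prec q\leq r\qquad&\Rightarrow\qquad p\prec r,\\
\label{Multiplicative}\tag{Multiplicative}p\prec p'\text{ and }q\prec q'\qquad&\Rightarrow\qquad pq\prec p'q',\\
\label{Invertive}\tag{Invertive}p\prec q\qquad&\Rightarrow\qquad p^{-1}\prec q^{-1}.
\end{align}
\end{dfn}

\begin{center}
\textbf{Up to and including Remark \ref{WholeFamily},\\ $S$ is a pseudobasic inverse semigroup and $P=S\setminus\{0\}$.}
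\end{center}

The sets $\widehat{F}$ and the relations $\D$ and $\C$ are computed in $P$, and we put $O_0=\emptyset$. By roundness and \eqref{Auxiliary}, two elements with a non-zero common $\leq$-lower bound overlap.

\subsection{Cosets}

\begin{prp}\label{Coset}
Every $T\in\TT(P)$ satisfies $T^\leq=T=T\cdot T^{-1}\cdot T$.
\end{prp}

\begin{proof}
The first equality follows from $T=T^\prec$ and \eqref{Auxiliary}. For the second, it suffices to show that $ab^{-1}c\in T$ whenever $a,b,c\in T$. Choose $a'\prec a$, $b'\prec b$ and $c'\prec c$ in $T$, and put $F=\{a',b',c'\}$. Every $x\in\widehat{F}$ satisfies
\[x=xx^{-1}x\prec a'b'^{-1}c'\prec ab^{-1}c.\]
As $\widehat{F}\neq\emptyset$, the last two products are non-zero. So $\widehat{F}\C ab^{-1}c$, and $ab^{-1}c\in T$ by primeness.
\end{proof}

\subsection{Translations}

For $s\in S$, put $X_s=\{T\in\TT(P):Tss^{-1}\subseteq T\}$.

\begin{lem}\label{Translation}
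If $s\prec S$ then $T\mapsto T\cdot s$ is a continuous map from $X_s$ to $\TT(P)$.
\end{lem}

\begin{proof}
Fix $t$ with $s\prec t$. For $T\in X_s$ and $p\in S$, we claim that
\begin{equation}\label{Test}
p\in T\cdot s\qquad\Leftrightarrow\qquad ps^{-1}\in T\qquad\Leftrightarrow\qquad pt^{-1}\in T.
\end{equation}
If $p\geq as$ with $a\in T$ then $ps^{-1}\geq ass^{-1}\in T$. The second condition implies the third because $ps^{-1}\leq pt^{-1}$. The third implies the first because $p\geq pt^{-1}s$. This proves the claim. In particular, $T\cdot s$ is a non-empty subset of $P$.

\emph{Roundness.} Given $p\in T\cdot s$, choose $a\in T$ with $a\prec ps^{-1}$. Then $as\in T\cdot s$ and $as\prec ps^{-1}t\leq p$.

\emph{Primeness.} Suppose $F\subseteq T\cdot s$ and $\widehat{F}\D G\prec Q$. Enlarging $F$, we may assume that it is non-empty. By \eqref{Test}, $Fs^{-1}\subseteq T$. Take any $x\in\widehat{Fs^{-1}}$. Then $xss^{-1}=x$, so $xs\neq0$. Also $xs\prec fs^{-1}t\leq f$ for all $f\in F$, so $xs\in\widehat{F}$. By \eqref{Overlap}, there are $z\in P$ and $g\in G$ with $z\prec xs$ and $z\prec g$. Then $zs^{-1}s=z$, so $zs^{-1}$ is a non-zero $\leq$-lower bound of $x$ and $gs^{-1}$. This shows that
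\[\widehat{Fs^{-1}}\ \D\ Gs^{-1}\setminus\{0\}\ \prec\ Qt^{-1}\setminus\{0\}.\]
As $T$ is prime, it meets $Qt^{-1}$. So $T\cdot s$ meets $Q$, by \eqref{Test}.

\emph{Continuity.} Let $T_i\to T$ in $X_s$. We apply Lemma \ref{Convergence} and \eqref{Test}.
\begin{itemize}
\item[\eqref{In}] If $q\in T\cdot s$ then $qs^{-1}\in T$. So eventually $qs^{-1}\in T_i$, that is, $q\in T_i\cdot s$.
\item[\eqref{Out}] If $p\prec q\notin T\cdot s$ then $ps^{-1}\prec qt^{-1}\notin T$. So eventually $ps^{-1}\notin T_i$ (trivially so if $ps^{-1}=0$), that is, $p\notin T_i\cdot s$.\qedhere
\end{itemize}
\end{proof}

\subsection{\'Etale Groupoids}

A groupoid $\GG$ with a topology is \emph{\'etale} if its product and inverse are continuous and its range map $g\mapsto gg^{-1}$, or equivalently its source map $g\mapsto g^{-1}g$, is a local homeomorphism. A \emph{bisection} is a subset on which both of these maps are injective. An \emph{\'etale pseudobasis} is a pseudobasis of bisections that is closed under pointwise products and inverses.

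\begin{thm}\label{Main}
For any pseudobasic inverse semigroup $S$, the space $\TT(P)$ is a locally compact Hausdorff \'etale groupoid, with inverse $T\mapsto T^{-1}$ and product $(T,U)\mapsto T\cdot U$ defined when $\dom(T)=\ran(U)$. The family $(O_s)_{s\prec S}$ is an \'etale pseudobasis.
\end{thm}

\begin{proof}
By Theorem \ref{Spectrum} and Corollary \ref{Concrete}, $\TT(P)$ is locally compact Hausdorff and $(O_s)_{s\prec S}$ is a pseudobasis. Inversion is an automorphism of $(P,\prec)$. It therefore induces a homeomorphism of $\TT(P)$, with $O_s^{-1}=O_{s^{-1}}$.

\emph{The product.} Suppose $\dom(T)=\ran(U)$. By Proposition \ref{Coset},
\[T\cdot U\cdot U^{-1}=T\cdot T^{-1}\cdot T=T\qquad\text{and likewise}\qquad T^{-1}\cdot T\cdot U=U.\]
So for any $u\in U$ we have $Tuu^{-1}\subseteq T$, and each $p\in T\cdot U$ satisfies $p\geq pu^{-1}u\in Tu$. In other words,
\begin{equation}\label{Local}
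T\in X_u\quad\text{and}\quad T\cdot U=T\cdot u,\qquad\text{for all }u\in U.
\end{equation}
We can choose $u\prec S$, and the same $u$ then serves for every composable pair whose second entry lies in the open set $O_u$. By Lemma \ref{Translation}, the product takes values in $\TT(P)$ and is continuous.

The two cancellation laws above also give $\ran(T\cdot U)=\ran(T)$ and $\dom(T\cdot U)=\dom(U)$. Since $\cdot$ is associative and $(T,T^{-1})$ is always composable, $\TT(P)$ is a groupoid, with continuous source and range maps $\dom$ and $\ran$.

\emph{Products of the sets $O_s$.} We claim that
\begin{equation}\label{Products}
O_sO_t=O_{st},\qquad\text{for all }s\in S\text{ and }t\prec S.
\end{equation}
The inclusion $\subseteq$ is clear. Let $V\in O_{st}$. For $v\in V$ we have $v\geq vt^{-1}t\geq v(st)^{-1}st\in V$, so $V\cdot t^{-1}t=V$. By Lemma \ref{Translation}, $T=V\cdot t^{-1}$ lies in $\TT(P)$, and
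\[\ran(T)=V\cdot t^{-1}t\cdot V^{-1}=\ran(V).\]
So $V$ is the groupoid product of $T$ and $U=T^{-1}\cdot V$. Here $s\geq stt^{-1}\in T$ and hence $t\geq s^{-1}st\in U$, which proves the claim. By \eqref{Multiplicative} and \eqref{Invertive}, it follows that $(O_s)_{s\prec S}$ is closed under products and inverses.

\emph{The range map.} Let $s\in S$ and $T\in O_s$. Applying \eqref{Local} to the pair $(\ran(T),T)$ gives
\[\ran(T)\in X_s\qquad\text{and}\qquad T=\ran(T)\cdot s.\]
Thus $\ran$ is injective on $O_s$. So is $\dom$, by the same fact for $s^{-1}$, and $O_s$ is a bisection. If $s\prec S$ then $\ran[O_s]=O_sO_s^{-1}=O_{ss^{-1}}$ is open, and the inverse $V\mapsto V\cdot s$ of $\ran|_{O_s}$ is continuous by Lemma \ref{Translation}. As these $O_s$ cover $\TT(P)$, the map $\ran$ is a local homeomorphism.
\end{proof}

\begin{rmk}\label{WholeFamily}
It is noted in \cite{BS} that the whole family $(O_s)_{s\in S}$ is an \'etale pseudobasis if $q\prec r$ and $r^{-1}r\leq ss^{-1}$ always imply $qs\prec rs$. This also follows from \eqref{Products}. Given $s,t\in S$ and $V\in O_{st}$, take $v\in V$ with $v\prec st$. The extra hypothesis, after taking inverses, gives $s^{-1}v\prec s^{-1}st\leq t$. Hence $V\in O_v=O_sO_{s^{-1}v}\subseteq O_sO_t$.
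\end{rmk}

We end with the converse. The groupoid operations are not assumed to be continuous here. Their continuity is a consequence of the result.

\begin{thm}\label{GroupoidRecovery}
Let $\GG$ be a groupoid with a Hausdorff topology, and let $S=P\cup\{\emptyset\}$ be an \'etale pseudobasis, where $\emptyset\notin P$. Then $(S,\Subset)$ is a pseudobasic inverse semigroup, and $\phi(g)=\{p\in P:g\in p\}$ defines a homeomorphism and groupoid isomorphism $\phi:\GG\to\TT(P)$.
\end{thm}

\begin{proof}
The bisections of any groupoid form an inverse semigroup with zero $\emptyset$, whose natural order is inclusion. The same is therefore true of $S$. Clearly $\Subset$ is transitive, implies $\subseteq$ and satisfies \eqref{Auxiliary}. By Theorem \ref{SpaceRecovery}, $P$ is an abstract pseudobasis and $\phi$ is a homeomorphism.

For $p,q\in S$, compact containment can be expressed without the topology:
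\[p\Subset q\qquad\Leftrightarrow\qquad\text{every $R\subseteq S$ covering $q$ has a finite subset covering $p$}.\]
Indeed, $\Rightarrow$ is clear, and for $\Leftarrow$ we take $R=\{r\in S:r\Subset q\}$, which covers $q$ by \eqref{PointRound}. This gives \eqref{Invertive} at once. For $u\in S$, it also gives
\begin{equation}\label{Shift}
p\Subset q=quu^{-1}\qquad\Rightarrow\qquad pu\Subset qu.
\end{equation}
For if $R$ covers $qu$ then $Ru^{-1}$ covers $q$. So $Fu^{-1}$ covers $p$ for some finite $F\subseteq R$, and then $F$ covers $pu$. Taking inverses gives the left-handed version of \eqref{Shift}.

Now let $p\Subset a$ and $q\Subset b$ in $S$. The two versions of \eqref{Shift} give $a^{-1}p\Subset a^{-1}a$ and $qb^{-1}\Subset bb^{-1}$. These four sets consist of units, so they multiply by intersection. In a Hausdorff space two compact sets have compact intersection, so
\[a^{-1}pqb^{-1}\Subset a^{-1}abb^{-1}.\]
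By \eqref{Shift} we may multiply on the right by $b$ and then on the left by $a$. The result is $pq\Subset ab$, which proves \eqref{Multiplicative}.

Finally, $\phi(g^{-1})=\phi(g)^{-1}$, and $\phi(g)\cdot\phi(h)\subseteq\phi(gh)$ for composable $g$ and $h$. Conversely, if $p\in\phi(gh)$ and $u\in\phi(h)$ then $pu^{-1}\in\phi(g)$ and $p\supseteq pu^{-1}u$. So $\phi(gh)=\phi(g)\cdot\phi(h)$. In particular $\dom(\phi(g))=\phi(g^{-1}g)$ and $\ran(\phi(h))=\phi(hh^{-1})$ for all $g,h\in\GG$. As $\phi$ is injective, $\phi(g)$ and $\phi(h)$ are composable exactly when $g$ and $h$ are. Thus $\phi$ is an isomorphism.
\end{proof}

\end{document}
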